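\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\def\bC{{\mathbb{C}}}
\def\bF{{\mathbb{F}}}
\def\bQ{{\mathbb{Q}}}
\def\bZ{{\mathbb{Z}}}
\def\cA{{\mathcal{A}}}
\def\cM{{\mathcal{M}}}
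\def\cN{{\mathcal{N}}}
\def\cO{{\mathcal{O}}}
\def\cS{{\mathcal{S}}}
\def\fp{{\mathfrak{p}}}
\def\fP{{\mathfrak{P}}}
\def\be{{\mathbf{e}}}

\begin{document}

\title[Hecke fields at arbitrary level]{Growth of Hecke fields of newforms of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For newforms of fixed even weight on $\Gamma_0(N)$, we study the largest degree of a Hecke field. We prove that it is $\gg\log\log N/\log\log\log N$ for every large $N$. In particular, there are only finitely many levels at which all newforms have degree below a given bound. Serre proved this finiteness for levels prime to a fixed prime, and its later refinements give no growth along the products of the first primes. Our proof compares two congruences, modulo $2$ and modulo an auxiliary prime, which involve the class number of the same imaginary quadratic field. As an application, we answer the boundedness question of Ekedahl and Serre for congruence subgroups of norm one groups of maximal orders in all indefinite quaternion algebras over $\mathbb Q$.
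\end{abstract}

\maketitle

\section{Introduction}

We study the number fields generated by the Fourier coefficients of newforms when the level grows. Fix an even weight $k\ge2$, and let $\cN_k(N)$ be the set of normalized newforms in $S_k(\Gamma_0(N))$. The \emph{Hecke field} $\bQ(f)$ of $f\in\cN_k(N)$ is generated by the coefficients $a_n(f)$. Set
\[
d_k(N):=\max_{f\in\cN_k(N)}[\bQ(f):\bQ],
\]
with $d_k(N):=0$ if there is no newform. For $k=2$ this is the largest dimension of a $\bQ$-simple factor of the new part of $J_0(N)$. Tsaknias' generalization of Maeda's conjecture suggests that $d_k(N)\gg N^{1-\varepsilon}$ for squarefree $N$, see \cite{Tsaknias} and \cite[Conjecture~1]{BPR}. We are interested in the most basic consequence of this picture, namely that $d_k(N)$ tends to infinity with $N$.

Serre~\cite{Serre97} proved this for levels prime to a fixed prime $p$, using the equidistribution of the eigenvalues of $T_p$. Royer~\cite{Royer} and Murty--Sinha~\cite{MurtySinha} made his argument quantitative. The best general bound is due to Bettin, Perret-Gentil and Radziwi{\l}{\l} \cite[Theorem~1]{BPR}: for all large $N$,
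\begin{equation}\label{eq:BPR}
d_k(N)\gg_k\frac{\log\log N}{\log(2p_N)},
\end{equation}
where $p_N$ is the least prime not dividing $N$. If $N$ is the product of all primes up to some bound, then $p_N\sim\log N$ and the right side of \eqref{eq:BPR} stays bounded. It was not known whether $d_k(N)\to\infty$ along such levels.

In this paper we remove every hypothesis on the level.

\begin{mainthm}\label{mainthmA}
Let $k\ge2$ be even. There is a constant $c>0$, depending only on $k$, such that every sufficiently large integer $N$ satisfies
\[
d_k(N)\ge c\,\frac{\log\log N}{\log\log\log N}.
\]
In particular, for each $r$ there are only finitely many $N$ such that all newforms of weight $k$ and level $N$ have Hecke field of degree at most $r$.
\end{mainthm}

The point is that the form is required to be new. If old forms are allowed, one can pass to a large divisor of $N$ which is prime to $2$ or to $3$. For the full space $S_k(\Gamma_0(N))$, Binder~\cite{Binder} even showed that the forms of bounded degree have density zero along any sequence of levels, which answered a question of Serre.

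Several results go further than Theorem~\ref{mainthmA} for restricted levels. Sarnak--Zubrilina~\cite{SarnakZubrilina} give strong upper bounds for the number of newforms of given degree. They exclude the levels that they call super-smooth, such as $\prod_{p\le t}p$, and explain in \cite[\S6]{SarnakZubrilina} that their use of equidistribution fails there. Kumar--Mondal--Ross--Xue~\cite{KMRX} treat each Atkin--Lehner eigenspace, for levels prime to a fixed prime. Congruences with Eisenstein series or dihedral forms give large Hecke fields at special levels, see Dieulefait--Jim\'enez Urroz--Ribet~\cite{DJR}, Billerey--Menares~\cite{BillereyMenares} and Lipnowski--Schaeffer~\cite{LipnowskiSchaeffer}. Theorem~\ref{mainthmA} holds at all levels, but it produces only one Galois orbit of large degree. We do not prove that most newforms have large degree, and we do not control the Atkin--Lehner signs.

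In view of \eqref{eq:BPR}, Theorem~\ref{mainthmA} reduces to the following statement, whose proof uses no equidistribution.

\begin{mainthm}\label{mainthmB}
Let $k\ge2$ be even. There is a constant $C\ge1$, depending only on $k$, with the following property. If $r\ge2$ is an integer, if $N$ is divisible by every prime up to $r^C$, and if $\log\log N\ge Cr\log r$, then $d_k(N)>r$.
\end{mainthm}

Here is an outline of its proof. Suppose that $d_k(N)\le r$. We choose a small prime $\ell$ modulo which $2$ has order greater than $2r$, and a field $K=\bQ(\sqrt{-M})$, where $M$ is a large divisor of $N$. We then show that the class number $h_K$ is both prime to $\ell$ and divisible by $\ell$.

The first assertion comes from a congruence modulo $2$. The fixed points of an Atkin--Lehner involution carry the dihedral systems of eigenvalues attached to $K$, and these lift to newforms of level exactly $N$. A class group character of order $\ell$ would give a newform with a large residue field above $2$. Dihedral forms modulo $2$ were used for this purpose at prime level in \cite{LipnowskiSchaeffer}, see also \cite{KedlayaMedvedovsky}. The passage from fixed points to eigenvalues is a simple case of the Smith theory of Treumann--Venkatesh~\cite{TreumannVenkatesh}. K.~Martin~\cite{KMartin} used the same involutions to produce other congruences modulo $2$.

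The second assertion comes from the trace of $T_nW_Q$, where $W_Q$ is an Atkin--Lehner operator with $Q$ almost as large as $N$. The formula for such traces is classical, see \cite{SkoruppaZagier}, and it has very few terms when $n<2Q$. We arrange that a single term survives, that this term is $h_K$ up to an $\ell$-adic unit, and that $n$ is divisible by a high power of a prime $p$. If all Hecke fields are small, then the eigenvalues of $T_p$ satisfy a polynomial modulo $\ell$ whose degree depends only on $\ell$ and $r$, and this forces the trace to vanish modulo $\ell$. The degree does not grow with $p$, unlike the number of possible complex eigenvalues in Serre's argument. This is why no small prime coprime to $N$ is needed. Trace formulas modulo a prime were used earlier, by Horie~\cite{Horie} and Wiles~\cite{Wiles}, to find class numbers not divisible by that prime.

The prime $p$ has to split in $K$ and to be much smaller than any power of $N$. To find it, we use the small prime factors of $N$ to build two candidates for $K$, whose quadratic characters differ by a character of small conductor. One of the two fields then has a suitable split prime.

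Theorem~\ref{mainthmA} has an application to Jacobians. Ekedahl and Serre~\cite{EkedahlSerre} asked whether the genus of a complex curve is bounded when its Jacobian is isogenous to a product of elliptic curves. Modular curves are one of the main sources of examples \cite{EkedahlSerre,Yamauchi,PaulhusSutherland}, including Auffarth's recent example of genus $1777$ \cite{Auffarth}. Serre's theorem handles the factors over $\bQ$ of $J_0(N)$. It does not cover Shimura curves of growing discriminant, since their Jacobians have no old part.

\begin{mainthm}\label{mainthmC}
For every $r\ge1$ there is a constant $g(r)$ with the following property. Let $\cM$ be a maximal order in an indefinite quaternion algebra over $\bQ$, possibly split, and let $\Gamma$ be a congruence subgroup of its norm one group $\cM^1$. Let $X_\Gamma$ be the associated compact Riemann surface. If all simple factors over $\bC$ of the Jacobian of $X_\Gamma$ have dimension at most $r$, then $X_\Gamma$ has genus at most $g(r)$.
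\end{mainthm}

The constant is independent of the quaternion algebra. Quotients by Atkin--Lehner involutions are not covered.

\subsubsection*{Plan}
Section~\ref{sec:prep} states the two congruence theorems and collects the tools for them, and Section~\ref{sec:proofs} proves them. In Section~\ref{sec:growth} we choose the auxiliary data and deduce Theorems~\ref{mainthmB} and~\ref{mainthmA}. The appendix contains the proof of Theorem~\ref{mainthmC}.

\subsubsection*{Notations}
The letters $p,q,\ell$ denote primes, and $v_q$ is the $q$-adic valuation. We write $\omega(N)$ for the number of prime factors of $N$, and $\ord_\ell(2)$ for the order of $2$ in $\bF_\ell^*$. The following symbols are used throughout Sections~\ref{sec:prep} and~\ref{sec:proofs}.

\begin{center}
\small
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Notation} & \textbf{Ref.} & \textbf{Notation} & \textbf{Ref.}\\
\midrule
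$e_q$, $\Sigma$ & \S\ref{sec:setup} & $B$, $G$, $T$, $\iota$ & \S\ref{sec:quaternion}\\
$M$, $E$, $K$, $\ell$, $S$ & \S\ref{sec:setup} & $U_q^i$, $I_q^j$, $\be(U)$ & \S\ref{sec:quaternion}\\
$Q$, $m$ & \S\ref{sec:setup} & $V$, $\cA$, $\tau_{q,j}$, $a_\nu(\pi)$ & \S\ref{sec:forms}\\
$J$, $p$, $g$, $s$, $n$ & Theorem~\ref{thm:modl} & $O_q(\alpha,\phi)$, $t_q$, core & \S\ref{sec:trees}\\
\bottomrule
\end{tabular}
\end{center}

\section{Two congruences I: preparation}\label{sec:prep}

\subsection{Setup and statements}\label{sec:setup}

Fix an even weight $k\ge2$ and a level $N$, and write $e_q:=v_q(N)$. In Sections~\ref{sec:prep} and~\ref{sec:proofs} we assume that $N$ is even and that $e_q\ne2$ for all odd $q$. Let $\Sigma$ be the set of odd primes with $e_q\ge3$. We are given the following data.
\begin{enumerate}
\item[(D1)] A factorization $ME$ of the odd part of $N$, with $M\equiv1\pmod4$. Every prime $q\mid E$ has $e_q=1$ and is inert in $K:=\bQ(\sqrt{-M})$.
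\item[(D2)] A prime $\ell\equiv1\pmod{12}$ dividing $M$, such that $e_\ell=1$, $\ell>k$, and $\ell>q+1$ for all $q\in\Sigma$.
\item[(D3)] A set $S$ of primes, of odd cardinality, which contains $2$, $\ell$ and the prime factors of $E$. Every odd $q\in S$ has $e_q=1$.
\end{enumerate}
The primes $2$ and $\ell$ ramify in $K$, no prime of $S$ splits in $K$, and $\cO_K^*=\{\pm1\}$. Let $Q$ be the product of the prime factors of $N$ outside $S\cup\Sigma$, and define $m$ by
\[
M=Qm\prod_{q\in\Sigma}q^2 .
\]
Then $K=\bQ(\sqrt{-Qm})$. The prime factors of $m$ are the primes of $\Sigma$ and the primes of $S$ dividing $M$. In particular $\ell\mid m$ and $\gcd(Q,m)=1$.

Our goal in these two sections is the following pair of theorems.

\begin{thm}\label{thm:mod2}
If $\ell\mid h_K$, then $d_k(N)\ge\frac12\ord_\ell(2)$.
\end{thm}

\begin{thm}\label{thm:modl}
Let $r\ge1$ and $J:=\ell+\ell^2+\dots+\ell^r$. Let $p$ and $g$ be primes not dividing $N$, with $g\equiv1\pmod\ell$. Put
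\[
s:=2^{e_2}g,\qquad n:=Q+ms^2,
\]
and assume that $n<2Q$ and $p^J\mid n$. If $d_k(N)\le r$, then $\ell\mid h_K$.
\end{thm}

\subsection{Preparatory material}

\subsubsection{}\label{sec:quaternion}
Let $B$ be the quaternion algebra over $\bQ$ ramified exactly at $S\cup\{\infty\}$; see \cite{Voight} for background. Fix an embedding $K\subset B$ and a maximal order $\cO\supset\cO_K$, and put $\iota:=\sqrt{-M}$. We write
\[
G:=B^*/\bQ^*,\quad T:=K^*/\bQ^*,\quad G_q:=B_q^*/\bQ_q^*,\quad T_q:=K_q^*/\bQ_q^*,
\]
and $\widehat G$, $\widehat T$ for the corresponding groups over the finite adeles. Haar measures on $G_q$ and $T_q$ give volume one to the images of $\cO_q^*$ and $\cO_{K,q}^*$. For a compact open subgroup $U$, set $\be(U):=\mathbf 1_U/\vol(U)$.

For $q\in S$, let $\fP_q$ be the maximal ideal of $\cO_q$. Let $U_q^0\subset G_q$ be the image of $\cO_q^*$, and let $U_q^i$ be the image of $1+\fP_q^i$ for $i\ge1$. These are normal subgroups, and $[G_q:U_q^0]=2$. For $q=2$, the quotient $U_2^0/U_2^1$ has order $3$. For $i\ge1$, the quotient $U_2^i/U_2^{i+1}$ has order $4$ if $i$ is odd and order $2$ if $i$ is even.

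For $q\notin S$, identify $B_q$ with $\End_{\bQ_q}(K_q)$ so that $K_q$ acts by multiplication and $\cO_q=\End_{\bZ_q}(\cO_{K,q})$. The group $G_q$ acts on the Bruhat--Tits tree, whose vertices are the homothety classes of lattices in $K_q$. By a \emph{path} we mean an oriented geodesic segment. The action on paths of length $j$ is transitive, and we let $I_q^j$ be the stabilizer of one of them. It is conjugate to the image of the local group $\Gamma_0(q^j)$.

\begin{lem}\label{lem:free}
Let $U\subset\widehat G$ be a compact open subgroup whose elements have representatives of unit reduced norm at every prime. Then $G$ acts freely on $\widehat G/U$.
\end{lem}

\begin{proof}
An element of a stabilizer has a representative $\gamma\in B^*$ whose reduced norm is a unit at every prime, hence equal to $1$. By compactness $\gamma$ is integral. Since $B$ is definite, $\gamma$ is a root of unity. If $\gamma\ne\pm1$, it generates $\bQ(\sqrt{-1})$ or $\bQ(\sqrt{-3})$. The prime $\ell\in S$ splits in both fields, so neither embeds in $B$.
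\end{proof}

\subsubsection{}\label{sec:forms}
Let $V:=\Sym^{k-2}\otimes\det^{1-k/2}$, viewed as a complex representation of $G$. Let $\cA$ be the space of functions $F:\widehat G\to V$ which are right invariant under some open subgroup and satisfy $F(\gamma x)=\gamma F(x)$ for $\gamma\in G$. This is a semisimple admissible representation of $\widehat G$. By the Jacquet--Langlands correspondence \cite{JL}, an irreducible constituent $\pi=\otimes\pi_q$ is of one of two kinds. Either it corresponds to a newform $f$ of weight $k$ and trivial character, or $k=2$ and $\pi=\chi\circ\nrd$ with $\chi^2=1$.

In the first case, the exponent $c_q$ of $q$ in the level of $f$ is determined as follows.
\begin{enumerate}
\item[(C1)] If $q\notin S$, then $\dim\pi_q^{I_q^j}=\max(0,j-c_q+1)$, see \cite{Casselman}.
\item[(C2)] If $q\in S$, then $c_q-1$ is the least $i\ge0$ such that $\pi_q$ is trivial on $U_q^i$, see \cite[\S6]{Gross} and \cite[Ch.~13]{BushnellHenniart}.
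\end{enumerate}

For $q\nmid N$, let $\tau_{q,j}$ be the characteristic function of the image in $G_q$ of $\{x\in\cO_q\mid v_q(\nrd x)=j\}$. Thus $\tau_{q,j}(x^{-1}\gamma x)=1$ exactly when $\gamma$ moves the vertex $x\cO_{K,q}$ by a distance in $\{j,j-2,\dots\}$. Suppose that $\pi$ is unramified outside $N$ and that $\nu$ is prime to $N$. Then $\prod_{q\nmid N}\tau_{q,v_q(\nu)}$ acts on the spherical vectors of $\pi$ by
\[
\nu^{1-k/2}a_\nu(\pi),
\]
where $a_\nu(\pi)=a_\nu(f)$ in the first case and $a_\nu(\pi)=\chi(\nu)\sum_{d\mid\nu}d$ in the second. In both cases the $a_\nu(\pi)$ are algebraic integers and are multiplicative in $\nu$. For $p\nmid N$ we have $a_{p^j}(\pi)=X_j(a_p(\pi))$, where
\begin{equation}\label{eq:chebyshev}
X_0=1,\qquad X_1=X,\qquad X_{j+1}=XX_j-p^{k-1}X_{j-1}.
\end{equation}

\subsection{Fixed points on trees}\label{sec:trees}

For $\alpha\in K\setminus\bQ$ and a locally constant function $\phi$ of compact support on $G_q$, set
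\[
O_q(\alpha,\phi):=\int_{T_q\backslash G_q}\phi(x^{-1}\alpha x)\,dx .
\]
The group $T_q$ has volume $1$ if $q$ is inert in $K$, and volume $2$ if $q$ is ramified. If $q$ splits, then $T_q$ is the product of a compact group of volume $1$ and of the infinite cyclic group generated by $t_q:=(q,1)$.

Let $q\notin S$. The \emph{core} is the set of vertices given by the fractional ideals of $\cO_{K,q}$. It is one vertex in the inert case and a pair of adjacent vertices in the ramified case. In the split case it is a line, which $t_q$ translates by one step. Suppose that $\alpha\in\cO_{K,q}^*$ and that the order $\bZ_q[\alpha]$ has conductor $q^u$. A vertex is fixed by $\alpha$ exactly when its lattices are $\bZ_q[\alpha]$-modules. Hence the fixed subtree of $\alpha$ consists of the vertices within distance $u$ of the core.

Let $P_j$ be the number of paths of length $j$ in this subtree, counted modulo $t_q^{\bZ}$ in the split case. By the description of $T_q$,
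\begin{equation}\label{eq:orbital-count}
O_q\bigl(\alpha,\be(I_q^j)\bigr)=
\begin{cases}
P_j/2&\text{if $q$ ramifies in $K$},\\
P_j&\text{otherwise}.
\end{cases}
\end{equation}

\begin{lem}\label{lem:paths}
Let $q\notin S$ and $e\ge3$. Assume that $\alpha\in\cO_{K,q}^*$ and $v_q\bigl((\alpha-\bar\alpha)^2\bigr)=e-2$. Put $\phi:=\be(I_q^e)-2\be(I_q^{e-1})+\be(I_q^{e-2})$. Then
\[
O_q(\alpha,\phi)=
\begin{cases}
q^{e-3}&\text{if $q$ ramifies in $K$},\\
(q+1)q^{e-3}&\text{if $q$ is inert in $K$},\\
-(q-1)q^{e-3}&\text{if $q$ splits in $K$}.
\end{cases}
\]
\end{lem}

\begin{proof}
Note that $q$ is odd. If $q$ ramifies, then $e-2=2u+1$ is the diameter of the fixed subtree. So $P_e=P_{e-1}=0$ and $P_{e-2}=2q^{2u}$. If $q$ is inert, then the diameter is $e-2=2u$, with $u\ge1$. So $P_e=P_{e-1}=0$ and $P_{e-2}=(q+1)q^{2u-1}$. In both cases \eqref{eq:orbital-count} gives the result.

Let $q$ be split, so that again $e-2=2u$ with $u\ge1$. The fixed vertices projecting to a given vertex of the core are counted, according to their distance from the core, by
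\[
A(z):=1+\sum_{i=1}^u(q-1)q^{i-1}z^i .
\]
Sort the paths according to the distance between the projections of their endpoints. This gives
\[
\sum_{j\ge0}P_jz^j=\frac{2z}{1-z}A(z)^2+A_0(z),
\]
where $A_0$ counts the paths whose endpoints have the same projection. The polynomial $A_0$ has degree $2u$ and leading coefficient $(q-1)(q-2)q^{2u-2}$. Therefore $P_e-2P_{e-1}+P_{e-2}$ is the coefficient of $z^{2u+2}$ in $2z(1-z)A^2+(1-z)^2A_0$, namely
\[
-2(q-1)^2q^{2u-2}+(q-1)(q-2)q^{2u-2}=-(q-1)q^{2u-1}.\qedhere
\]
\end{proof}

\section{Two congruences II: proofs}\label{sec:proofs}

We prove Theorem~\ref{thm:mod2} in \S\S\ref{sec:dihedral}--\ref{sec:proof-mod2}, where we assume that $\ell\mid h_K$. We prove Theorem~\ref{thm:modl} in \S\S\ref{sec:test}--\ref{sec:proof-modl}. The two proofs are independent.

\subsection{A dihedral representation}\label{sec:dihedral}

Write $M=c^2M_0$ with $M_0$ squarefree. Since $M_0\equiv1\pmod4$, the ring $\cO_c:=\bZ[\iota]$ is the order of conductor $c$ in $K$. The prime factors of $c$ are the primes of $\Sigma$.

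For $q\in\Sigma$, the kernel of $\Pic(\cO_c)\to\Pic(\cO_{c/q})$ has order $q$. Indeed, either $q^2\mid c$, or $e_q=3$ and $q$ ramifies in $K$. Choose a character of $\Pic(\cO_c)$ of $q$-power order which is non-trivial on this kernel. Multiply these characters, for all $q\in\Sigma$, by a character of order $\ell$ of $\Pic(\cO_K)$. We obtain a ring class character
\[
\psi:\Pic(\cO_c)\longrightarrow\overline{\bF}_2^{\,*}
\]
of conductor exactly $c$, whose order is odd and divisible by $\ell$.

Let $\bar\rho$ be the two-dimensional representation of the absolute Galois group of $\bQ$ induced from $\psi$. It is irreducible because $\psi\ne\psi^{-1}$, and its determinant is trivial. For $p\nmid N$, the trace of Frobenius is
\[
\lambda_p:=
\begin{cases}
\psi(\fp)+\psi(\fp)^{-1}&\text{if $p\cO_K=\fp\bar\fp$},\\
0&\text{if $p$ is inert}.
\end{cases}
\]

\begin{lem}\label{lem:conductor}
The prime-to-$2$ Artin conductor of $\bar\rho$ is $M$.
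\end{lem}

\begin{proof}
The representation is unramified outside $2M$. If $q\mid M$ and $q\notin\Sigma$, then $K$ is ramified at $q$ and $\psi$ is not. Inertia acts through the involution exchanging two basis vectors. This action is tame and has a line of invariants, so the exponent is $1$.

Let $q\in\Sigma$. Then $\psi$ is ramified at each prime above $q$. So there are no inertia invariants, either for $\bar\rho$ or for the representation induced from the Teichm\"uller lift of $\psi$. The Swan conductors of these two representations agree, since wild inertia acts through a group of odd order. The exponent is therefore the one in characteristic zero, namely $v_q(c^2M_0)=v_q(M)$.
\end{proof}

\subsection{Fixed points of an involution}\label{sec:smith}

Define $U=\prod U_q\subset\widehat G$ as follows. Put $U_2:=U_2^1$, and $U_q:=U_q^0$ for odd $q\in S$. For $q\notin S$, let $U_q$ be the subgroup fixing both vertices $\cO_{c,q}$ and $\iota\cO_{c,q}$. Since $\cO_c/\iota\cO_c\cong\bZ/M\bZ$, these vertices are at distance $v_q(M)=e_q$, so $U_q$ is conjugate to $I_q^{e_q}$. Put $U':=U_2^0U$. It contains $U$ as a normal subgroup of index $3$, and Lemma~\ref{lem:free} applies to both groups.

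The residue field of $K_2$ is $\bF_2$, so $\cO_{K,2}^*\subset1+\fP_2$. It follows that
\begin{equation}\label{eq:optimal}
\widehat T\cap U'=\widehat T\cap U=\text{the image of }\widehat\cO_c^{\,*}.
\end{equation}
We may thus view $\psi$ as a character of $\widehat T$ which is trivial on $T$ and on $\widehat T\cap U'$.

For a $U_2^0$-module $\Lambda$, set
\[
\cS(\Lambda):=\{F:G\backslash\widehat G\to\Lambda\mid F(xu)=u_2^{-1}F(x)\text{ for all }u\in U'\}.
\]
By Lemma~\ref{lem:free}, evaluation at representatives of the finite set $G\backslash\widehat G/U'$ identifies $\cS(\Lambda)$ with a direct sum of copies of $\Lambda$. Hence $\cS$ is an exact functor. For $p\nmid N$, the operator $\tau_{p,1}$ acts on $\cS(\Lambda)$ by summing over the $p+1$ neighbours in the tree at $p$.

\begin{prop}\label{prop:smith}
For every character $\eta:U'/U\to\overline{\bF}_2^{\,*}$, the system of eigenvalues $(\lambda_p)_{p\nmid N}$ occurs in a subquotient of $\cS(\eta)$.
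\end{prop}

\begin{proof}
\emph{Step 1: the fixed set.}
Define $w\in\widehat G$ by $w_q=\iota$ for $q\mid M$ and $w_q=1$ otherwise. Then $w^2=1$, and $w$ normalizes $U$ and commutes with $U_2^0$. For $q\nmid M$ we have $\iota\in\cO_{c,q}^*$, so $\iota\in wU$ by \eqref{eq:optimal}. Set
\[
\Phi:=\{x\in\widehat G/U\mid\iota x=xw\}.
\]
This set is stable under $\widehat T$ on the left and under $U'$ on the right, and it contains $\widehat TU'/U$.

Choose $j\in B^*$ with $jz=\bar zj$ for all $z\in K$. The centralizer of $\iota$ in $G$ is $Z:=T\sqcup jT$, and it preserves $\Phi$. Conversely, let $\gamma\in G$ and suppose that $x$ and $\gamma x$ both lie in $\Phi$. Then $\gamma^{-1}\iota\gamma x=xw=\iota x$, so $\gamma\in Z$ by Lemma~\ref{lem:free}. Thus $Z\backslash\Phi$ embeds in $G\backslash\widehat G/U$, and its image consists of fixed points of $w$.

Let $\cS(\eta)^w$ be the space of right $w$-invariant functions in $\cS(\eta)$. Let $W$ be the space of functions $F:Z\backslash\Phi\to\overline{\bF}_2$ such that $F(xu)=\eta(u)^{-1}F(x)$ for $u\in U'$. Extension by zero shows that the restriction map $\cS(\eta)^w\to W$ is surjective.

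\smallskip\noindent
\emph{Step 2: Hecke operators.}
Let $p\nmid N$, $x\in\Phi$ and $F\in\cS(\eta)^w$. The involution $y\mapsto\iota yw$ fixes $x$, permutes the $p+1$ neighbours of $x$ at $p$, and preserves $F$. In characteristic two, its orbits of size two contribute nothing to $(\tau_{p,1}F)(x)$. It acts on the neighbours as $\iota$ acts on the tree, and the fixed subtree of $\iota$ is the core, because $\bZ_p[\iota]=\cO_{K,p}$. Therefore
\[
(\tau_{p,1}F)(x)=
\begin{cases}
F(t_px)+F(t_p^{-1}x)&\text{if $p$ splits},\\
0&\text{if $p$ is inert}.
\end{cases}
\]
With the action given by this formula, $W$ is a quotient of the Hecke module $\cS(\eta)^w$.

\smallskip\noindent
\emph{Step 3: an eigenvector.}
Define $F_0$ on $\Phi$ by $F_0(tuU):=\psi(t)\eta(u)^{-1}$ for $t\in\widehat T$ and $u\in U'$, and by $F_0:=0$ elsewhere. This is well defined by \eqref{eq:optimal}. Put $F_1(x):=F_0(jx)$. Under left translation by $\widehat T$, the non-zero functions $F_0$ and $F_1$ transform by the distinct characters $\psi$ and $\psi^{-1}$. So $F_0+F_1$ is non-zero. It is $Z$-invariant, since $j^2=1$ in $G$, and hence lies in $W$. By Step~2 it is an eigenvector with eigenvalues $\lambda_p$.
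\end{proof}

\subsection{Proof of Theorem~\ref{thm:mod2}}\label{sec:proof-mod2}

Fix an isomorphism $\bC\cong\overline{\bQ}_2$, so that $G_2$ acts on $V$. Choose an irreducible representation $\sigma$ of $U_2^0/U_2^{e_2-1}$ which, if $e_2\ge2$, is non-trivial on $U_2^{e_2-2}$. This is possible because the filtration $(U_2^i)$ is strictly decreasing. Realize $V\otimes\sigma$ over a finite extension of $\bQ_2$, and let $\Lambda$ be a $U_2^0$-stable lattice in it.

The group $U_2^1$ is a normal pro-$2$ subgroup of $U_2^0$. Hence the composition factors of $\Lambda\otimes\overline{\bF}_2$ are characters of $U'/U$. By Proposition~\ref{prop:smith} and the exactness of $\cS$, the system $(\lambda_p)$ occurs in $\cS(\Lambda)\otimes\overline{\bF}_2$. By the lifting lemma of Deligne--Serre \cite[Lemme~6.11]{DeligneSerre}, it lifts to a system of eigenvalues in $\cS(\Lambda)\otimes\overline{\bQ}_2$. Sending $F$ to $x\mapsto x_2F(x)$, where $x_2$ acts on the factor $V$, identifies the latter space with $(\cA\otimes\sigma)^{U'}$.

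We obtain a constituent $\pi$ of $\cA$ such that $\pi_q^{U_q}\ne0$ for odd $q$, the restriction of $\pi_2$ to $U_2^0$ contains the dual of $\sigma$, and $a_p(\pi)$ reduces to $\lambda_p$ for all $p\nmid N$. Some $\lambda_p$ is non-zero, while $\pm(p+1)$ is even. So $\pi$ is not a character, and it corresponds to a newform $f$.

We check that $f$ has level exactly $N$. By (C2) we have $c_q=1$ for odd $q\in S$. The subgroups $U_2^i$ are normal in $G_2$ and $\pi_2$ is irreducible, so the choice of $\sigma$ and (C2) give $c_2=e_2$. By (C1) we have $c_q\le e_q$ for $q\notin S$. The mod $2$ Galois representation of $f$ is $\bar\rho$, by the theorems of Chebotarev and Brauer--Nesbitt. Its prime-to-$2$ conductor divides the level of $f$ \cite{Carayol89,Livne}. Lemma~\ref{lem:conductor} now gives $c_q=e_q$ for $q\notin S$. Hence $f\in\cN_k(N)$.

By Chebotarev's theorem there is a split prime $p\nmid N$ such that $\zeta:=\psi(\fp)$ has order $\ell$. A residue field of $\bQ(f)$ then contains $\zeta+\zeta^{-1}$, so
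\[
[\bQ(f):\bQ]\ge[\bF_2(\zeta+\zeta^{-1}):\bF_2]\ge\tfrac12[\bF_2(\zeta):\bF_2]=\tfrac12\ord_\ell(2).
\]
This proves Theorem~\ref{thm:mod2}.\qed

\subsection{Test functions}\label{sec:test}

From now on $p,g,s,n$ are as in Theorem~\ref{thm:modl}. Set
\[
\alpha:=Q+s\sqrt{-Qm}\in K .
\]
Then
\begin{equation}\label{eq:alpha}
\trd\alpha=2Q,\qquad\nrd\alpha=Qn,\qquad(\alpha-\bar\alpha)^2=-4s^2Qm .
\end{equation}
The integer $n$ is prime to $Ng$. Indeed, each prime factor of $2gQm$ divides exactly one of $Q$ and $ms^2$. A prime factor of $E$ does not divide $n$, since $-Qm$ is not a square modulo such a prime.

For $q\mid N$ we define a function $\phi_q$ on $G_q$.
\begin{itemize}
\item If $q\in S$, put $\phi_q:=\be(U_q^{e_q-1})-\be(U_q^{e_q-2})$, where the second term is omitted when $e_q=1$.
\item If $q\in\Sigma$, put $\phi_q:=\be(I_q^{e_q})-2\be(I_q^{e_q-1})+\be(I_q^{e_q-2})$.
\item If $q\mid Q$, consider the edge whose stabilizer is $I_q^1$. The elements reversing it form a coset $y_qI_q^1$. Put $\phi_q:=\mathbf 1_{y_qI_q^1}/\vol(I_q^1)$.
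\end{itemize}
For $\nu$ prime to $N$, set
\[
\phi^{(\nu)}:=\prod_{q\mid N}\phi_q\prod_{q\nmid N}\tau_{q,v_q(\nu)},
\qquad
\Theta(\nu):=\nu^{k/2-1}\tr\bigl(\phi^{(\nu)}\mid\cA\bigr).
\]

\begin{lem}\label{lem:spectral}
There are integers $b_\pi$, independent of $\nu$ and almost all zero, such that $\Theta(\nu)=\sum_\pi b_\pi a_\nu(\pi)$. If $b_\pi\ne0$, then $\pi$ is a character or corresponds to an element of $\cN_k(N)$.
\end{lem}

\begin{proof}
The sum runs over the constituents unramified outside $N$, with $b_\pi=\prod_{q\mid N}\tr\pi_q(\phi_q)$. This is an integer if $\pi$ is a character. Suppose that $\pi$ corresponds to a newform. It suffices to see that each factor is an integer which vanishes unless $c_q=e_q$.

For $q\in S$ this follows from (C2), since $\be(U_q^i)$ acts on $\pi_q$ as $0$ or $1$. For $q\in\Sigma$ it follows from (C1). For $q\mid Q$, the factor is the trace of the involution $y_q$ on $\pi_q^{I_q^1}$. This space is zero if $c_q\ge2$ and is a line if $c_q=1$. If $c_q=0$, it has a basis formed by a spherical vector and its image under $y_q$, so the trace is zero.
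\end{proof}

\subsection{Isolation of one conjugacy class}\label{sec:isolation}

The quotient $G\backslash\widehat G$ is compact. Integrating the kernel of $\phi^{(\nu)}$ along the diagonal gives the trace formula
\begin{equation}\label{eq:trace}
\tr\bigl(\phi^{(\nu)}\mid\cA\bigr)=\sum_{[\gamma]}\tr(\gamma\mid V)\int_{G_\gamma\backslash\widehat G}\phi^{(\nu)}(x^{-1}\gamma x)\,dx .
\end{equation}
Here $[\gamma]$ runs over the conjugacy classes of $G$, and $G_\gamma$ is the centralizer of $\gamma$ in $G$.

\begin{prop}\label{prop:isolation}
Let $\nu=n/p^{2i}$ be an integer, with $i\ge0$. Suppose that $\gamma\in G$ has a $\widehat G$-conjugate in the support of $\phi^{(\nu)}$. Then $i=0$, and $\gamma$ is conjugate to $\alpha$ in $G$.
\end{prop}

\begin{proof}
At each prime $q$, the element $\gamma$ has a representative in $B_q^*$ which is integral over $\bZ_q$ and whose reduced norm has valuation $v_q(Q\nu)$. If $q\mid Q$, this representative reverses an edge, so its reduced trace is divisible by $q$. Such a representative is unique up to $\bZ_q^*$. Since reduced norms in $B^*$ are positive, we can choose a global representative $\gamma\in B^*$ with
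\[
\nrd\gamma=Q\nu,\qquad\trd\gamma=Qt,\qquad t\in\bZ,\ t\ge0 .
\]
As $B$ is definite and $n<2Q$, we have $t^2\le4\nu/Q<8p^{-2i}$. The prime $p$ is odd. So $t=0$ if $i\ge1$, and $t\in\{0,1,2\}$ if $i=0$.

Since $\ell\mid m$, we have $n\equiv Q\not\equiv0\pmod\ell$. The discriminant of $\gamma$ therefore satisfies
\[
Q^2t^2-4Q\nu\equiv Q^2(t^2-4p^{-2i})\pmod\ell .
\]
Both $-1$ and $-3$ are squares modulo $\ell$. Hence, if $t=0$, or if $t=1$ and $i=0$, the discriminant is a non-zero square modulo $\ell$. Then $\ell$ splits in the quadratic field $\bQ(\gamma)$, which is impossible because $B_\ell$ is a division algebra. There remains the case $i=0$, $t=2$. By \eqref{eq:alpha}, $\gamma$ and $\alpha$ then have the same characteristic polynomial, and they are conjugate by the Skolem--Noether theorem.
\end{proof}

\begin{prop}\label{prop:main-term}
The rational number $\Theta(n)/h_K$ is an $\ell$-adic unit.
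\end{prop}

\begin{proof}
As $\trd\alpha\ne0$, the centralizer of $\alpha$ in $G$ is $T$. As $\cO_K^*=\{\pm1\}$, the volume of $T\backslash\widehat T$ is $h_K$. So \eqref{eq:trace} and Proposition~\ref{prop:isolation} give
\[
\Theta(n)=h_K\,n^{k/2-1}\tr(\alpha\mid V)\prod_qO_q,
\]
where $O_q$ is the orbital integral at $\alpha$ of the $q$-component of $\phi^{(n)}$. Modulo the prime of $K$ above $\ell$ we have $\alpha\equiv\bar\alpha\equiv Q$. Hence
\[
\tr(\alpha\mid V)=(\alpha\bar\alpha)^{1-k/2}\sum_{i=0}^{k-2}\alpha^i\bar\alpha^{k-2-i}\equiv k-1\not\equiv0\pmod\ell .
\]
It remains to check that each $O_q$ is an $\ell$-adic unit.

\smallskip\noindent
\emph{Case 1: $q\nmid Nn$.} The test function is $\tau_{q,0}$, and we use \eqref{eq:orbital-count} with $j=0$. If $q\ne g$, then $\bZ_q[\alpha]$ is maximal and $O_q=1$. If $q=g$, then $\bZ_q[\alpha]$ has conductor $g$. So $O_g=g+2$ if $g$ is inert and $O_g=g$ if $g$ splits. These numbers are congruent to $3$ and $1$ modulo $\ell$.

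\smallskip\noindent
\emph{Case 2: $q\mid n$.} The trace of $\alpha$ is a unit and its norm has valuation $v_q(n)$. So $q$ splits, and $\alpha$ is a hyperbolic automorphism of the tree which translates the core by $v_q(n)$. The vertices moved by at most $v_q(n)$ are those of the core. Hence $O_q=1$.

\smallskip\noindent
\emph{Case 3: $q\mid Q$.} The element $\alpha$ is a uniformizer of the ramified extension $K_q$. It reverses the edge formed by the core, and no other edge. This gives two oriented edges, and $\vol(T_q)=2$. Hence $O_q=1$.

\smallskip\noindent
\emph{Case 4: $q\in\Sigma$.} By \eqref{eq:alpha}, $\alpha$ is a unit and $(\alpha-\bar\alpha)^2$ has valuation $v_q(m)=e_q-2$. Lemma~\ref{lem:paths} applies, and $O_q$ is prime to $\ell$ because $\ell>q+1$.

\smallskip\noindent
\emph{Case 5: $q\in S$.} We have $\alpha\in U_q^{e_q-1}$. For odd $q$ this holds because $\alpha$ is a unit, and for $q=2$ it holds because $\alpha/Q\in1+2^{e_2}\cO_2$. The function $\phi_q$ is invariant under conjugation, so
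\[
O_q=\frac{[G_q:U_q^{e_q-1}]-[G_q:U_q^{e_q-2}]}{\vol(T_q)},
\]
where the second index is omitted when $e_q=1$. By the indices listed in \S\ref{sec:quaternion}, this is a product of powers of $2$ and $3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:modl}}\label{sec:proof-modl}

Write $n=n_0p^v$ with $p\nmid n_0$, so that $v\ge J$. Consider
\[
P(X):=X^{v-J}\prod_{i=1}^r\bigl(X^{\ell^i}-X\bigr).
\]
This polynomial is monic of degree $v$. Since $\ell$ is odd, all its monomials have degree congruent to $v$ modulo $2$. Each $X_j$ in \eqref{eq:chebyshev} is monic of degree $j$ and has the parity of $j$. So
\[
P=X_v+\sum_{1\le i\le v/2}\beta_iX_{v-2i},\qquad\beta_i\in\bZ .
\]
By Proposition~\ref{prop:isolation}, $\Theta(n/p^{2i})=0$ for $i\ge1$. Lemma~\ref{lem:spectral} therefore gives
\begin{equation}\label{eq:key}
\sum_\pi b_\pi\,a_{n_0}(\pi)\,P\bigl(a_p(\pi)\bigr)=\Theta(n)+\sum_{1\le i\le v/2}\beta_i\Theta(n/p^{2i})=\Theta(n).
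\end{equation}

Assume that $d_k(N)\le r$, and fix a prime $\mathfrak L$ above $\ell$ in the ring of algebraic integers. If $b_\pi\ne0$, then $a_p(\pi)$ has degree at most $r$ over $\bQ$. Its reduction modulo $\mathfrak L$ lies in $\bF_{\ell^i}$ for some $i\le r$, so $P(a_p(\pi))\in\mathfrak L$. By \eqref{eq:key} we get $\Theta(n)\in\mathfrak L$. Proposition~\ref{prop:main-term} now shows that $\ell\mid h_K$.\qed

\section{Growth of Hecke fields}\label{sec:growth}

In this section $N$ is again arbitrary, and $e_q=v_q(N)$. We first control the repeated prime factors of $N$, and then construct the data of \S\ref{sec:setup}.

\subsection{Repeated prime factors}

\begin{lem}\label{lem:twist}
Let $N^\flat$ be the quotient of $N$ by the product of the odd primes $q$ with $e_q=2$. Then $N^\flat\ge\sqrt N$, the integers $N$ and $N^\flat$ have the same prime factors, and $d_k(N)\ge d_k(N^\flat)$.
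\end{lem}

\begin{proof}
Only the last assertion needs a proof. Twist $f\in\cN_k(N^\flat)$ by the quadratic character of conductor $N/N^\flat$. At a prime $q\mid N/N^\flat$, an unramified twist of the Steinberg representation becomes a tamely ramified twist, of conductor $q^2$. The other local conductors, the central character and the Hecke field are unchanged.
\end{proof}

The next lemma is a crude form of a known phenomenon, see Brumer~\cite{Brumer} and \cite[\S3]{Binder}.

\begin{lem}\label{lem:powerful}
Suppose that some $f\in\cN_k(N)$ has $[\bQ(f):\bQ]\le r$, and put $R:=120r^2$. If $e_q\ge3$, then $q\le R$ and $e_q\le2R+2$.
\end{lem}

\begin{proof}
By \cite{Carayol86}, the Weil--Deligne representation of $f$ at $q$ has conductor exponent $e_q$, and its traces on inertia lie in $\bQ(f)$. The image $I$ of inertia is a finite subgroup of $\SL_2(\bC)$. If an element of $I$ has order $o$, then $\varphi(o)\le2r$. Since $\varphi(o)\ge\sqrt{o/2}$, we get $o\le8r^2$. A finite subgroup of $\SL_2(\bC)$ has a cyclic subgroup of index at most two or has order at most $120$. Hence $|I|\le R$.

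If $e_q\ge3$, the representation is wildly ramified, so $q$ divides $|I|$. The lower ramification groups $I_i$ are trivial for $i>|I|/(q-1)$, see \cite[Ch.~IV, \S2, Exercise~3]{SerreLocal}. So the Swan conductor is at most $2|I|$, and $e_q\le2R+2$.
\end{proof}

\subsection{Auxiliary primes}

We use Linnik's theorem \cite[Ch.~18]{IwaniecKowalski}: there is an absolute constant $L$ such that every invertible class modulo $u\ge2$ contains a prime at most $u^L$.

\begin{lem}\label{lem:linnik}
Let $z\ge1$, and let a set of at most $z$ primes be given. Every invertible class modulo $u$ contains a prime outside this set which is at most $(4uz)^L$.
\end{lem}

\begin{proof}
Choose $j$ with $z<2^{j-1}\le2z$. The class has at least $2^{j-1}$ invertible lifts modulo $2^ju$, and one of them avoids the given set. Apply Linnik's theorem to this lift.
\end{proof}

\begin{lem}\label{lem:E}
There is an absolute constant $L_1$ with the following property. Let $x\ge2$, and let $N'$ be a positive odd integer which is exactly divisible by every prime in $(x,x^{L_1}]$. Then there is a product $E$ of one, two or three distinct primes from this interval such that $M:=N'/E$ satisfies
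\[
M\equiv1\pmod4,\qquad\Bigl(\frac{-M}{q}\Bigr)=-1\quad\text{for all }q\mid E .
\]
\end{lem}

\begin{proof}
We choose primes greater than $x$ one after another, using Lemma~\ref{lem:linnik}. They are then at most $x^{L_1}$ for a suitable $L_1$.

If $N'\equiv1\pmod4$, choose $q_1,q_2\equiv1\pmod4$ with $(\frac{q_2}{q_1})=-1$, and put $E_0:=q_1q_2$. If $N'\equiv3\pmod4$, choose $q_1,q_2,q_3\equiv3\pmod4$ with
\[
\Bigl(\frac{q_2}{q_1}\Bigr)=-1,\qquad\Bigl(\frac{q_3}{q_1}\Bigr)=1,\qquad\Bigl(\frac{q_3}{q_2}\Bigr)=-1,
\]
and put $E_0:=q_1q_2q_3$. In both cases $E_0$ and all the $q_i$ are congruent to $N'$ modulo $4$. Quadratic reciprocity gives $\bigl(\frac{E_0/q_i}{q_i}\bigr)=-1$ for every $i$.

If $\bigl(\frac{-N'/q_i}{q_i}\bigr)=-1$ for some $i$, take $E:=q_i$. Otherwise take $E:=E_0$. In that case, for every $i$,
\[
\Bigl(\frac{-N'/E_0}{q_i}\Bigr)=\Bigl(\frac{-N'/q_i}{q_i}\Bigr)\Bigl(\frac{E_0/q_i}{q_i}\Bigr)=-1 .\qedhere
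\]
\end{proof}

\subsection{Proof of Theorem~\ref{mainthmB}}

The constants $C_1,C_2,C_3$ and all implied constants below depend only on $k$, and $C$ is chosen last. By Lemma~\ref{lem:twist}, at the cost of replacing $C$ by $C+1$, we may assume that $e_q\ne2$ for all odd $q$. Suppose for contradiction that $d_k(N)\le r$. If $C$ is large, then so is $N$, and $\cN_k(N)$ is non-empty by the dimension formula \cite{GMartin}. Thus Lemma~\ref{lem:powerful} applies. In particular $e_q=1$ for all primes $q$ with $R<q\le r^C$.

\smallskip\noindent
\emph{Step 1: the prime $\ell$.}
The odd primes modulo which $2$ has order at most $2r$ divide $\prod_{i\le2r}(2^i-1)$, so there are at most $3r^2$ of them. Lemma~\ref{lem:linnik} gives a prime $\ell\le r^{C_1}$ with
\[
\ell\equiv1\pmod{12},\qquad\ell>\max(k,R+1),\qquad\ord_\ell(2)>2r .
\]
Let $\ell'$ be the next prime after $\ell$.

\smallskip\noindent
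\emph{Step 2: the field $K$ and the prime $p$.}
Let $N'$ be the odd part of $N$. If $C$ is large, Lemma~\ref{lem:E} applies with $x=\ell'$ and with $x=\ell'^{L_1}$. We get two factorizations
\[
N'=M_1E_1=M_2E_2,
\]
where $E_1E_2$ is squarefree, $1<E_1E_2\le r^{C_2}$, and $E_1E_2\equiv1\pmod4$. By Lemma~\ref{lem:linnik} there is a prime $p\nmid N$ with
\[
\Bigl(\frac{E_1E_2}{p}\Bigr)=-1,\qquad p\le\bigl(4r^{C_2}\omega(N)\bigr)^L .
\]
In particular $\log p\ll\log\log N$. Since $M_1M_2E_1E_2$ is a square, we have $(\frac{-M_1}{p})(\frac{-M_2}{p})=-1$. Let $(M,E)$ be the pair $(M_i,E_i)$ for which $p$ splits in $K=\bQ(\sqrt{-M})$.

Let $S$ consist of $2$, $\ell$ and the prime factors of $E$, together with $\ell'$ if this is needed to make $|S|$ odd. Conditions (D1)--(D3) hold. Define $Q$ and $m$ as in \S\ref{sec:setup}. By Lemma~\ref{lem:powerful} and the bounds for the primes of $S$,
\begin{equation}\label{eq:NQ}
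\log(N/Q)\le r^{C_3}.
\end{equation}
Both $m$ and $2^{e_2}$ divide $N/Q$.

\smallskip\noindent
\emph{Step 3: the prime $g$.}
Put $J:=\ell+\dots+\ell^r$, so that $J\le2r^{C_1r}$. Since $p$ is odd and splits in $K$, the congruence
\[
4^{e_2}mg^2\equiv-Q\pmod{p^J}
\]
has an invertible solution. By Lemma~\ref{lem:linnik}, it has a prime solution $g\nmid N$ with $g\equiv1\pmod\ell$ and $g\le(4\ell p^J\omega(N))^L$. Put $s:=2^{e_2}g$ and $n:=Q+ms^2$. Then $p^J\mid n$, and \eqref{eq:NQ} gives
\[
\log(ms^2N/Q)\ll r^{C_3}+r^{C_1r}\log\log N .
\]
By hypothesis $r^r\le(\log N)^{1/C}$. So, for $C$ large, the left side is less than $\log N$. This means that $ms^2<Q$, that is, $n<2Q$.

\smallskip\noindent
\emph{Step 4: conclusion.}
Theorem~\ref{thm:modl} gives $\ell\mid h_K$. Theorem~\ref{thm:mod2} then gives $d_k(N)\ge\frac12\ord_\ell(2)>r$, a contradiction.\qed

\subsection{Proof of Theorem~\ref{mainthmA}}

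Let $C$ be the constant of Theorem~\ref{mainthmB}, and put
\[
r:=\Bigl\lfloor\frac{\log\log N}{C\log\log\log N}\Bigr\rfloor .
\]
For large $N$ we have $2\le r\le\log\log N$, so $Cr\log r\le\log\log N$. If $p_N>r^C$, then Theorem~\ref{mainthmB} gives $d_k(N)\ge r+1$. If $p_N\le r^C$, then $\log(2p_N)\le2C\log\log\log N$, and the bound follows from \eqref{eq:BPR}.\qed

\appendix

\section{Jacobians of modular and Shimura curves}

Let $\cM$ be a maximal order in the indefinite quaternion algebra over $\bQ$ of discriminant $D\ge1$. Let $\Gamma\subset\cM^1$ be a congruence subgroup, which we may assume to contain $-1$. Its level is the least integer $n$ such that $\Gamma$ contains the principal congruence subgroup of level $n$. Write $J_\Gamma$ for the Jacobian of $X_\Gamma$.

Let $Y(n)$ be the compactified Shimura curve of principal adelic level $n$. It may be disconnected, and $X_\Gamma$ is a quotient of one of its components. So $J_\Gamma$ is a quotient of the Jacobian of $Y(n)$. Up to isogeny, the latter is a product of Hecke isotypic parts. They are indexed by Galois orbits of weight two newforms $f$, with arbitrary character $\varepsilon_f$, which are unramified outside $nD$. Over $\bC$, the part indexed by $f$ has the same simple factors as Shimura's abelian variety $A_f$. This follows from the Jacquet--Langlands correspondence, the Eichler--Shimura relation and Faltings' isogeny theorem. We say that $f$ \emph{occurs} in $J_\Gamma$ if its part has non-zero image there.

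We use two results on $A_f$.
\begin{enumerate}
\item[(R1)] If $f$ has squarefree level and trivial character, then $A_f$ is simple over $\bC$ \cite{Ribet75}.
\item[(R2)] Suppose that $f$ has no complex multiplication. Let $F_f$ be the field generated by the numbers $a_p(f)^2/\varepsilon_f(p)$, for $p$ prime to the level. Then the simple factors of $A_f$ over $\bC$ have dimension at least $[F_f:\bQ]$. Moreover, an automorphism of $\bC$ fixing $F_f$ sends $f$ to a twist of $f$ \cite{Ribet80,Ribet92}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{mainthmC}]
Assume that the simple factors of $J_\Gamma$ have dimension at most $r$. This property passes to every group between $\Gamma$ and $\cM^1$. Below, ``bounded'' means bounded in terms of $r$.

\smallskip\noindent
\emph{Step 1: the discriminant is bounded.}
Every element of $\cN_2(D)$ occurs in $J_{\cM^1}$. By (R1) we have $d_2(D)\le r$, so $D$ is bounded by Theorem~\ref{mainthmA}. This is the step for which Serre's theorem is not enough.

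\smallskip\noindent
\emph{Step 2: the prime factors of the level are bounded.}
Let $q\ge59$ be a prime with $q\mid n$ and $q\nmid D$, and let $H$ be the image of $\Gamma$ in $\PSL_2(\bF_q)$. We claim that $H$ is a proper subgroup. Suppose not, and let $\widehat\Gamma$ be the closure of $\Gamma$ in $\prod_p\cM_p^1$. By Dickson's classification, $\PSL_2(\bF_q)$ is not a subquotient of $\cM_p^1$ for $p\ne q$. Hence the normal subgroup $\widehat\Gamma\cap\SL_2(\bZ_q)$ of $\widehat\Gamma$ surjects onto $\PSL_2(\bF_q)$. It is then all of $\SL_2(\bZ_q)$ by \cite[Ch.~IV, \S3.4]{SerreAbelian}, which contradicts $q\mid n$.

For the rest of this step we replace $\Gamma$ by the inverse image of $H$ in $\cM^1$. If $H$ lies in a Borel subgroup, then every element of $\cN_2(Dq)$ occurs in $J_\Gamma$, and $q$ is bounded as in Step~1. Otherwise, Dickson's classification shows that $|H|$ is prime to $q$ and at most $q+1$.

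An irreducible representation $\sigma$ of $\PSL_2(\bF_q)$ has dimension at most $q+1$. Its character has absolute value at most $2$ on non-trivial elements of order prime to $q$. So
\[
\dim\sigma^H\le\frac{q+1}{|H|}+2\le\frac{3(q+1)}{|H|}.
\]
Since $\sum_\sigma\dim\sigma\cdot\dim\sigma^H=q(q^2-1)/(2|H|)$, at least $q/7$ representations satisfy $\sigma^H\ne0$. All but four of the irreducible representations are attached to a character $\theta$ of a split or non-split torus of $\SL_2(\bF_q)$, with $\theta^2\ne1$. These tori are cyclic, so only a bounded number of characters have an order $o$ with $\varphi(o)\le2r$. If $q$ is large, we can therefore choose $\sigma$ with $\sigma^H\ne0$, attached to a character of order $o$ with $\varphi(o)>2r$.

The connected curve of principal level $q$ is a $\PSL_2(\bF_q)$-cover of $X_{\cM^1}$. Let $g_0$ be the genus of $X_{\cM^1}$, and let $I_x$ be the inertia groups at the branch points. By the equivariant Riemann--Hurwitz formula, the multiplicity of $\sigma$ in the first cohomology of this cover is
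\[
(2g_0-2)\dim\sigma+\sum_x\bigl(\dim\sigma-\dim\sigma^{I_x}\bigr)=\frac{\varphi(D)}{6}\dim\sigma+O_D(1).
\]
This is positive for large $q$. As $\sigma^H\ne0$, some newform $f$ occurring in $J_\Gamma$ has a local component at $q$ whose vectors of principal level $q$ contain $\sigma$. This component is a tamely ramified principal series or a supercuspidal representation of depth zero. In its parameter, a generator of tame inertia has two eigenvalues whose ratio $\zeta$ has order $o$.

The form $f$ has no complex multiplication. If $D>1$, this is because $f$ is a twist of the Steinberg representation at the primes dividing $D$. If $D=1$, the CM field would be ramified at $q$, which would force $\zeta=-1$. Twisting does not change the set $\{\zeta,\zeta^{-1}\}$, so (R2) gives $\zeta+\zeta^{-1}\in F_f$. Thus $[F_f:\bQ]\ge\varphi(o)/2>r$, and by (R2) this contradicts the hypothesis on $J_\Gamma$. Hence $q$ is bounded.

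\smallskip\noindent
\emph{Step 3: the genus is bounded.}
Return to the original group $\Gamma$. By Steps~1 and~2, all prime factors of $nD$ are at most some $y=y(r)$. Fix a prime $p\equiv-1\pmod{8\prod_{q\le y}q}$. It is inert in every imaginary quadratic field unramified outside $nD$. So $a_p(f)=0$ for every CM form $f$ occurring in $J_\Gamma$.

The correspondence $T_p^2\langle p\rangle^{-1}$ preserves each component of $Y(n)$ and commutes with $\cM^1$. It induces a correspondence $\Xi$ of degree $(p+1)^2$ on $X_\Gamma$, which acts semisimply on $J_\Gamma$. Its eigenvalues are conjugates of the numbers $a_p(f)^2/\varepsilon_f(p)=|a_p(f)|^2$, where $f$ occurs in $J_\Gamma$. By (R2) and the choice of $p$, they are algebraic integers of degree at most $r$, all of whose conjugates lie in $[0,4p]$. There are finitely many such algebraic integers. Let $P\in\bZ[X]$ be the product of their distinct minimal polynomials. Then $P$ depends only on $r$, and $P(\Xi)=0$ on $J_\Gamma$.

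For $x,x'\in X_\Gamma$, the divisor $P(\Xi)x-P(\Xi)x'$ is therefore principal, and its positive part has bounded degree. The divisor $P(\Xi)x$ is non-zero, since $(p+1)^2>4p$ is not a root of $P$. For all but finitely many $x'$, its support is disjoint from that of $P(\Xi)x'$. So $X_\Gamma$ has a non-constant meromorphic function of bounded degree. By Abramovich \cite[Theorem~1.1]{Abramovich}, a congruence curve of genus $g$ has gonality at least $\frac{21}{200}(g-1)$. Hence the genus of $X_\Gamma$ is bounded.
\end{proof}

\end{document}
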